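\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\lb}{\lambda_\partial}
\newcommand{\ls}{\lambda_{\mathrm{sing}}}
\newcommand{\ess}{\mathrm{ess}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Exponential convergence of growth-fragmentation semigroups:\\ an exact criterion, the optimal rate and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

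\begin{document}
\maketitle

\begin{abstract}
Cavalli proved that a growth-fragmentation semigroup with bounded fragmentation rate $B$ and bounded mean offspring number $N$ converges exponentially fast to its asymptotic profile if $\limsup_{x\to\infty}B(x)(N(x)-1)$ is smaller than the Malthus exponent. Villemonais and Watson later gave more general sufficient conditions. We obtain a necessary and sufficient condition for irreducible equations with locally bounded coefficients and arbitrary, possibly singular, kernels. We also identify the optimal rate of convergence in weighted total variation. For self-similar kernels and sublinear growth rate $\tau$, we find the sharp threshold on $\liminf xB(x)/\tau(x)$. For uniform binary splitting it is $3-2\sqrt2$, whereas the criterion of Villemonais and Watson requires $3+2\sqrt2$.
\end{abstract}

\noindent\textit{Classification MSC:} 35Q92, 45K05, 47D06, 60J25, 60K05, 34K11

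\section{Introduction}

Consider non-interacting particles, such as cells or polymers, which gain mass continuously and occasionally break into smaller pieces. The mean number of particles of each mass solves the \emph{growth-fragmentation equation} $\frac{d}{dt}\langle\mu_t,f\rangle=\langle\mu_t,\A f\rangle$, where
\[
\A f(x)=\tau(x)f'(x)+\kappa f(x)-B(x)f(x),\qquad \kappa f(x)=\int_{(0,x)}f(y)\,\kappa(x,dy).
\]
A particle of mass $x>0$ grows at speed $\tau(x)$, disappears at rate $B(x)$, and produces fragments of mass $y<x$ at rate $\kappa(x,dy)$.

Throughout, $\tau:(0,\infty)\to(0,\infty)$ is continuous, $\kappa$ is a non-negative kernel, and the real Borel functions $B$ and $\kappa1$ are bounded on compact subsets of $(0,\infty)$. We put
\[
s(x,y)=\int_x^y\frac{dz}{\tau(z)},\qquad \Pi(dx,dy)=\frac{dx}{\tau(x)}\,\kappa(x,dy).
\]
Our only other standing assumption is \emph{irreducibility}:
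\begin{equation}\label{irr}
\Pi\{(x,y):y<a<x\}>0\qquad\text{for every }a>0.
\end{equation}
In particular, nothing is required of the coefficients near $0$ or near $\infty$.

Let $X$ be the Markov process that follows the flow $\dot x=\tau(x)$ and jumps from $x$ to $y$ at rate $\kappa(x,dy)$. Its lifetime $\zeta$ is the time, possibly infinite, at which the jumps accumulate or the flow reaches $\infty$. The (minimal) growth-fragmentation semigroup is given by the Feynman--Kac formula
\[
T_tf(x)=\E_x[\cE_tf(X_t);\,t<\zeta],\qquad \cE_t=\exp\int_0^t(\kappa1-B)(X_u)\,du .
\]
Let $H(y)=\inf\{t\in(0,\zeta):X_{t-}=y\}$, with $\inf\emptyset=\infty$, and fix $x_0>0$. Following \cite{BW,Cav}, we define a Laplace transform and the \emph{Malthus exponent} by
\[
L_{x,y}(q)=\E_x\big[e^{-qH(y)}\cE_{H(y)};\,H(y)<\infty\big],\qquad
\lambda=\inf\{q:L_{x_0,x_0}(q)<1\}\in(-\infty,\infty].
\]

We say that \emph{exponential convergence} holds if there are $\rho\in\mathbb R$, a function $h>0$ and a Radon measure $\nu\ne0$ with the following property. For each $x>0$ and each continuous $f$ with compact support in $(0,\infty)$, there are $C,\gamma>0$ such that
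\begin{equation}\label{EC}
\big|e^{-\rho t}T_tf(x)-h(x)\langle\nu,f\rangle\big|\le Ce^{-\gamma t},\qquad t\ge0 .
\end{equation}

Cavalli \cite{Cav} takes $\kappa(x,dy)=B(x)k(x,y)\,dy$, with $B$ and $N(x)=\int k(x,y)\,dy$ bounded, $s(0,1)<\infty$, $s(1,\infty)=\infty$, and some regularity. The main result of that paper is that exponential convergence holds if
\begin{equation}\label{cav}
\limsup_{x\to\infty}B(x)(N(x)-1)<\lambda .
\end{equation}
Our aim is to replace \eqref{cav} by a condition that is both necessary and sufficient.

\subsection*{Main results}

Let $\V$ be the set of locally absolutely continuous $V:(0,\infty)\to(0,\infty)$ such that $\kappa V$ is locally integrable. Inequalities involving $\A V$ are meant almost everywhere. Set
\[
\ell(V)=\inf_{K\text{ compact}}\ \esssup_{x\notin K}\frac{\A V(x)}{V(x)},\qquad \lb=\inf_{V\in\V}\ell(V).
\]
By Lemma \ref{L}, $\lambda=\inf_{V\in\V}\esssup_{x>0}\A V(x)/V(x)$. Thus both exponents are expressed through the coefficients alone, and $\lb\le\lambda$.

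The quantity $s(y,x)$ is the time needed to make up for a jump from $x$ to $y$. Let $\mu$ be the image under $(x,y)\mapsto s(y,x)$ of a probability measure equivalent to $\Pi$; only its null sets matter. Recall that $\mu$ is \emph{spread out} if one of its convolution powers is not singular with respect to Lebesgue measure.

We write $\cB_V$ for the space of complex Borel functions with $\|f\|_V=\sup|f|/V<\infty$, and use $\|\cdot\|_V$ for the operator norm too. The operator $f\mapsto\langle\nu,f\rangle h$ is denoted by $h\otimes\nu$.

\begin{thm}\label{T1}
The following are equivalent.
\begin{enumerate}
\item Exponential convergence holds.
\item $\lb<\lambda$ and $\mu$ is spread out.
\item $\lambda<\infty$, and there are $V\in\V$, a function $h>0$, a measure $\nu\neq0$ with $\langle\nu,V\rangle<\infty$, and $C,\gamma>0$ such that
\begin{equation}\label{norm}
\|e^{-\lambda t}T_t-h\otimes\nu\|_V\le Ce^{-\gamma t},\qquad t\ge0 .
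\end{equation}
\end{enumerate}
In that case $\rho=\lambda$, every $V\in\V$ with $\ell(V)<\lambda$ can be used in (iii), and one may take
\begin{equation}\label{profile}
h(x)=L_{x,x_0}(\lambda),\qquad \nu(dy)=\frac{dy}{h(y)\tau(y)|L'_{y,y}(\lambda)|}.
\end{equation}
\end{thm}

In the setting of \cite{Cav}, $\mu$ is absolutely continuous and the boundary $0$ plays no role (Lemma \ref{entrance}). Exponential convergence then holds \emph{if and only if} some $V\in\V$, bounded away from zero on $(0,1)$, has $\operatorname{ess\,lim\,sup}_{x\to\infty}\A V/V<\lambda$. Condition \eqref{cav} is the case $V=1$.

We next determine how fast the convergence can be. If $\lambda<\infty$, each $T_t(x,\cdot)$ is a Radon measure. Let $T^s_t(x,\cdot)$ be its singular part with respect to Lebesgue measure, and put
\[
\ls=\inf\Big\{r:\int_0^\infty e^{-rt}T^s_t(x,K)\,dt<\infty\text{ for all $x$ and all compact $K$}\Big\}.
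\]
We have $\ls=-\infty$ whenever $\mu$ is absolutely continuous. This covers all kernels with a density, and also equal mitosis when $\tau(x)\ne2\tau(x/2)$ almost everywhere.

Let $\|S\|_\ess$ be the distance from an operator $S$ on $\cB_V$ to the compact operators. The \emph{essential growth bound} is $\omega(V)=\lim_{t\to\infty}t^{-1}\log\|T_t\|_\ess$ if $\sup_{t\le1}\|T_t\|_V<\infty$, and $\omega(V)=\infty$ otherwise.

\begin{thm}\label{T2}
Assume $\lambda<\infty$ and put $\lambda_e=\max(\lb,\ls)$.
\begin{enumerate}
\item Let $V\in\V$ and $r>\max(\ell(V),\ls)$. There are finitely many distinct $z_j\in\mathbb C$ with $\Re z_j\ge r$, and non-zero operator-valued polynomials $P_j$, such that
\[
\Big\|T_t-\sum_je^{z_jt}P_j(t)\Big\|_V=o(e^{rt}).
\]
Each coefficient of $P_j$ is a finite sum of operators $\varphi\otimes m$, where $\varphi\in\cB_V$ and $m$ is a complex Radon measure with $\langle|m|,V\rangle<\infty$.
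\item $\inf_{V\in\V}\omega(V)=\lambda_e$.
\item Suppose that exponential convergence holds, and let $Z$ be the set of all exponents $z_j\ne\lambda$ arising in (i). The supremum of the rates $\gamma$ for which \eqref{norm} holds with some $V\in\V$ is
\[
\lambda-\max\Big(\lambda_e,\ \sup_{z\in Z}\Re z\Big).
\]
\end{enumerate}
\end{thm}

The criterion becomes explicit for \emph{self-similar} kernels, that is, when $B\ge0$ and
\begin{equation}\label{ss}
\kappa f(x)=B(x)\int_{(0,1)}f(zx)\,p(dz),\qquad M_\theta:=\int z^\theta p(dz),\qquad 1<M_0<\infty .
\end{equation}
With the convention $u/\infty=0$, let
\[
\beta_*=\sup_{u>0}\frac{u}{M_{-u}-1}.
\]

\begin{thm}\label{T3}
Assume \eqref{ss}, $\int_0^1B/\tau<\infty$, and $\tau(x)/x\to0$ as $x\to\infty$. Assume also that $\mu$ is spread out, which is automatic if $B(x)>0$ for all large $x$, and that for some $\beta>0$
\begin{equation}\label{avg}
\liminf_{x\to\infty}\int_{zx}^x\frac{B(y)}{\tau(y)}\,dy\ge\beta\log\frac1z\qquad\text{for all }z\in(0,1).
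\end{equation}
\begin{enumerate}
\item Exponential convergence holds if and only if $\lambda>0$, and if and only if the solution of
\[
W'(x)=\frac{B(x)}{\tau(x)}\Big(W(x)-\int W(zx)\,p(dz)\Big),\qquad W(0)=1,
\]
has a zero.
\item This is the case whenever $\beta>\beta_*$.
\item The constant is optimal: for $\tau=1$ and $B(x)=\beta/(1+x)$, exponential convergence holds if and only if $\beta>\beta_*$.
\end{enumerate}
\end{thm}

Condition \eqref{avg} holds if $\liminf_{x\to\infty}xB(x)/\tau(x)\ge\beta$. For uniform binary splitting, $p(dz)=2\,dz$ and $\beta_*=3-2\sqrt2\approx0.17$. For equal mitosis, $p=2\delta_{1/2}$ and $\beta_*\approx0.33$.

\subsection*{Related results}

The approach through $L_{x,y}$ and the formulas \eqref{profile} are due to Bertoin and Watson \cite{BW}. They showed, in their setting, that finiteness of $L_{x,x}(q)$ for some $q<\lambda$ yields exponential convergence. Bertoin \cite{Ber} characterised convergence without a rate, and gave the counterpart of \eqref{cav} when $\tau(x)/x$ is bounded. Spectral gaps were obtained by other methods in \cite{MS,CGY}, among many works.

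The closest work is that of Villemonais and Watson \cite{VW}. They prove that a Lyapunov condition of the type $\ell(V)<\lambda$ is sufficient, under a Doeblin-type hypothesis on the kernel, and they recover \cite{Cav} with less regularity. The implication (ii)$\Rightarrow$(iii) of Theorem \ref{T1} should be seen as a sharpening of their theorem. Bansaye, Cloez, Gabriel and Marguet \cite{BCGM} characterise the \emph{norm} estimate \eqref{norm} for abstract positive semigroups, through conditions on the semigroup. What Theorem \ref{T1} adds is the exact non-degeneracy condition on the kernel, and the fact that the merely \emph{pointwise} property \eqref{EC} already forces a Lyapunov function to exist. Our proof of the latter adapts the singularity argument behind Kendall's renewal theorem \cite{Ken}.

Upper bounds on the essential spectral radius in terms of Lyapunov functions are known in great generality; see \cite{Wu,Vil}. Theorem \ref{T2}(ii) is an identity, in the spirit of Persson's formula for Schr\"odinger operators \cite{Per}. The expansion in (i) uses the classical Paley--Wiener method for Volterra equations \cite{GLS}.

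For self-similar kernels, \cite[Proposition 1]{VW} requires \eqref{avg} with a constant larger than $\inf\{\theta/(1-M_\theta):M_\theta<1\}$. This is $3+2\sqrt2\approx5.83$ for uniform splitting and about $3.86$ for mitosis. For uniform splitting, \cite[Theorem 1.2]{Cav} reaches the constant $1/2$, but only for bounded $B$ with $\lim_{x\to\infty}B(x)=\inf B$. Theorem \ref{T3} gives the best possible constant when growth is sublinear. Section \ref{S5} shows that sublinearity cannot be dropped. The proof borrows an argument from the oscillation theory of delay equations \cite{KC}.

\subsubsection*{Outline of the paper}
Section \ref{S2} collects the properties of $X$ that we need. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}. In Section \ref{S5} we compute $\lb$ for asymptotically homogeneous coefficients.

\section{Background on the instrumental Markov process}\label{S2}

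We write $\hat m(z)=\int e^{-zt}m(dt)$ for measures and functions on $[0,\infty)$, and
\[
e_q(x,w)=\exp\Big(-\int_x^w\frac{q+B(v)}{\tau(v)}\,dv\Big).
\]
The letter $C$ denotes a finite constant that may change from line to line.

\subsection{Setup}

A \emph{passage} at $w$ is a time $t\in(0,\zeta)$ with $X_{t-}=w$. For fixed $w$, almost surely no jump occurs at a passage, so $X_t=w$ as well. Let $U_{x,w}$ be the $\p_x$-expectation of $\sum\cE_t\delta_t$, the sum being over the passages at $w$. The strong Markov property gives
\begin{equation}\label{UL}
\hat U_{x,w}(q)=L_{x,w}(q)\sum_{n\ge0}L_{w,w}(q)^n ,\qquad q\in\mathbb R.
\end{equation}
A change of variable on each interval between jumps gives
\begin{equation}\label{occ}
dt\;T_t(x,dw)=U_{x,w}(dt)\,\frac{dw}{\tau(w)} .
\end{equation}

A path from $x$, stopped at a passage at $w$, is determined by its jumps $(x_i,y_i)_{i\le n}$, the $i$-th going from $x_i$ to $y_i$. These satisfy $x<x_1$, $y_i<x_{i+1}$ and $y_n<w$ (or $x<w$ if $n=0$). We call such a sequence a \emph{chain} from $x$ to $w$. Its duration is $D=s(x,w)+\sum_is(y_i,x_i)$. The factor $\exp\int\kappa1$ in $\cE$ cancels the probability of not jumping, so
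\begin{equation}\label{chain}
U_{x,w}=\sum_{n\ge0}\int_{\text{chains}}\exp\Big(-\int_0^DB(X_u)\,du\Big)\,\delta_D\;d\Pi^{\otimes n}.
\end{equation}

We have $\p_x(H(w)<\infty)>0$ for all $x,w$. Indeed, the points $w$ with this property form a half-line. If its endpoint $a$ were positive, \eqref{irr} would allow a jump from above $a$ to below $a$, a contradiction.

\begin{lem}\label{spread}
If some $U_{x,w}$ is not singular, then $\mu$ is spread out. If $\mu$ is spread out, then no $U_{y,y}$ is singular.
\end{lem}

\begin{proof}
By \eqref{chain}, $U_{x,w}\ll\sum_n\delta_{s(x,w)}*\mu^{*n}$, which gives the first claim.

For the second, let $\mu_{a,b}$ be the part of $\mu$ coming from jumps that start and end in $(a,b)$. By monotone convergence, $\mu_{a,b}^{*n}$ is not singular for some $n$ and some $a<y<b$. By irreducibility, for some $m$ the chains from $b$ to $a$ with $m$ jumps have positive $\Pi^{\otimes m}$-measure. Let $\eta\neq0$ be the image under $\sum_is(y_i,x_i)$ of a finite measure equivalent to $\Pi^{\otimes m}$ on these chains.

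Alternating $n+1$ such chains with $n$ arbitrary jumps inside $(a,b)$ always produces a chain from $y$ to $y$. Hence $\eta^{*(n+1)}*\mu_{a,b}^{*n}\ll U_{y,y}$, and the measure on the left is not singular.
\end{proof}

\subsection{A supermartingale inequality}

For a finite set $F\subset(0,\infty)$, possibly empty, put $H_F=\min_{a\in F}H(a)$ and
\[
T^F_tf(x)=\E_x[\cE_tf(X_t);\,t<H_F\wedge\zeta],\qquad
J_{x,a}(dt)=\E_x[\cE_{H_F};\,H_F\in dt,\ X_{H_F}=a].
\]

\begin{lem}\label{super}
Let $V>0$ be absolutely continuous on each $[x,w)$ with $0<x<w<\infty$ and $(x,w)\cap F=\emptyset$. If $\A V\le qV$, then for all $x$ and $t$
\[
T_t^FV(x)\le e^{qt}V(x),\qquad \sum_{a\in F}\hat J_{x,a}(q)\,V(a-)\le V(x).
\]
\end{lem}

\begin{proof}
The derivative of $v\mapsto e_q(x,v)V(v)$ is at most $-e_q(x,v)\kappa V(v)/\tau(v)$. So, for $x,w$ as in the statement,
\begin{equation}\label{fj}
V(x)\ge e_q(x,w)V(w-)+\int_x^we_q(x,v)\,\kappa V(v)\,\frac{dv}{\tau(v)} .
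\end{equation}
Decompose at the first jump. By \eqref{fj} and induction on $n$, both bounds hold for the contribution of the paths with at most $n$ jumps. Then let $n\to\infty$.
\end{proof}

We shall modify such functions with the help of the elementary inequality
\begin{equation}\label{gV}
\A(gV)\le g\,\A V+\tau g'V+(1-g)\,\kappa V,\qquad 0<g\le1 .
\end{equation}
Note also that lowering $V$ on a set does not increase $\A V$ outside the closure of that set.

\subsection{A Laplace transform}

\begin{lem}\label{L}
Fix $y>0$ and suppose that $L_{y,y}(q)<\infty$.
\begin{enumerate}
\item The function $u=L_{\cdot,y}(q)$ is finite and positive. It is locally absolutely continuous and solves $\A u=qu$ on $(0,y)$ and on $[y,\infty)$, and $u(y-)=1$.
\item $\lb\le q$.
\item If $L_{y,y}(q)\le1$, then $\A V\le qV$ on $(0,\infty)$ for some $V\in\V$.
\end{enumerate}
Moreover, for every $y$,
\[
\lambda=\inf\{q:L_{y,y}(q)<1\}=\inf_{V\in\V}\esssup\,\A V/V,
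\]
and $\lambda\le q$ if and only if $L_{y,y}(q)\le1$.
\end{lem}

\begin{proof}
(i) For $x\ne y$, irreducibility gives $\p_y(H(x)<H(y))>0$. Since
\[
L_{y,y}(q)\ge\E_y\big[e^{-qH(x)}\cE_{H(x)};\,H(x)<H(y)\big]\,u(x),
\]
$u$ is finite. It is positive by irreducibility. Decomposing at the first jump shows that $u$ satisfies \eqref{fj} with equality, for $F=\{y\}$ and with $u(y-)=1$. The remaining claims follow, and so does the local integrability of $\kappa u$.

(ii) Choose $V\in\V$ with $V\le u$ and $V=u$ outside a compact neighbourhood of $y$. Then $\ell(V)\le q$.

(iii) If $u(y)=1$, take $V=u$. If $u(y)<1$, let $\psi=\kappa u/(\tau u)$. Choose $\delta\in(0,y)$ with $\int_{y-\delta}^y\psi<1-u(y)$, and then $c>0$ with $\int_{y-\delta}^y(\psi+c)=1-u(y)$. Put $g(x)=1-\int_{y-\delta}^x(\psi+c)$ on $[y-\delta,y)$ and $g=1$ elsewhere. Then $V=gu$ is continuous, and $\A V\le qV$ by \eqref{gV}.

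Conversely, if $V\in\V$ and $\A V\le qV$, Lemma \ref{super} with $F=\{y\}$ gives $L_{y,y}(q)\le1$. The last assertions follow, because $L_{y,y}$ is right-continuous and is strictly decreasing where it is finite.
\end{proof}

By (iii) and Lemma \ref{super} with $F=\emptyset$, the measures $T_t(x,\cdot)$ are indeed Radon when $\lambda<\infty$.

\subsection{The process stopped on a finite set}

The next lemma lets us replace the compact set in a Lyapunov condition by finitely many points, with no loss in the exponent.

\begin{lem}\label{saw}
Let $V\in\V$, $q>\ell(V)$ and $y>0$. There is a finite set $F\ni y$ such that
\[
\|T_t^F\|_V\le2e^{qt},\qquad \sum_{a\in F}\hat J_{x,a}(q)V(a)\le2V(x)\qquad\text{for all }t,x .
\]
\end{lem}

\begin{proof}
Choose an interval $[a_0,a_n]\ni y$ outside which $\A V\le qV$. The function
\[
\psi=\frac{|\A V-qV|+\kappa V}{\tau V}
\]
is integrable on it. Pick a subdivision $F=\{a_0<\dots<a_n\}$ containing $y$ such that $\int_{a_i}^{a_{i+1}}\psi\le1/2$ for all $i$. Let $g(x)=1-\int_{a_i}^x\psi$ on $[a_i,a_{i+1})$, and $g=1$ outside $[a_0,a_n)$. Then $1/2\le g\le1$, and $\A(gV)\le q\,gV$ by \eqref{gV}. Apply Lemma \ref{super} to $gV$.
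\end{proof}

\subsection{The entrance boundary}

\begin{lem}\label{entrance}
\begin{enumerate}
\item Suppose that $s(0,1)<\infty$ and that $B$ and $\kappa1$ are bounded on $(0,1)$. Then $\lb$ is the infimum of $\operatorname{ess\,lim\,sup}_{x\to\infty}\A V/V$ over all $V\in\V$ with $\inf_{(0,1)}V>0$.
\item Suppose that $\int_0^1(|q+B|+\kappa1)/\tau<\infty$. Let $W_q$ be the unique continuous solution on $[0,\infty)$ of the Volterra equation
\[
W_q(x)=1+\int_0^x\big((q+B)W_q-\kappa W_q\big)(v)\,\frac{dv}{\tau(v)} .
\]
Then $\lambda\le q$ if and only if $W_q>0$ everywhere.
\end{enumerate}
\end{lem}

The functions $W_q$ play the role of the scale functions of spectrally negative processes; compare \cite{SW}.

\begin{proof}
(i) If $\ell(V)<\infty$, then \eqref{fj} near $0$ shows that $\inf_{(0,1)}V>0$. This gives one inequality.

For the other, let $\inf_{(0,1)}V>0$ and $m>0$, and choose $\delta<1$ with $m\,s(0,\delta)\le1$. For small $\varepsilon$ there is $\tilde V\in\V$ with $\tilde V\le V$, $\tilde V=V$ on $[1,\infty)$, and $\tilde V(x)=\varepsilon e^{-m s(0,x)}$ on $(0,\delta]$. On $(0,\delta)$ we have $\A\tilde V/\tilde V\le-m+e\,\kappa1+|B|$, while $\A\tilde V\le\A V$ on $(1,\infty)$. Let $m\to\infty$.

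(ii) Existence and uniqueness follow by Picard iteration. If $W_q>0$, then $W_q\in\V$ and $\A W_q=qW_q$, so $\lambda\le q$.

Conversely, let $\lambda\le q$, fix $y$, and put $u=L_{\cdot,y}(q)$. Choose $\delta<y$ with $\int_0^\delta(|q+B|+\kappa1)/\tau\le1/2$. For $x<\delta$, summing over the number of jumps before $H(\delta)$ gives
\[
u(x)=L_{x,\delta}(q)\,u(\delta)\le u(\delta)\sum_{n\ge0}2^{-n}e^{(n+1)/2}<\infty .
\]
So $u$ is a bounded solution of $\A u=qu$ on $(0,y)$. Hence $u'$ is integrable near $0$, and $u=u(0+)W_q$ on $(0,y)$. As $u>0$ and $y$ is arbitrary, $W_q>0$.
\end{proof}

\section{Characterisation of the exponential convergence}\label{S3}

In this section we prove Theorem \ref{T1}. The implication (iii)$\Rightarrow$(i) is immediate.

\subsection{The condition is sufficient}

We use Stone's decomposition with exponential rates (\cite{Sto}; \cite[Theorem VII.2.10]{Asm}). Let $G$ be a spread-out probability measure on $(0,\infty)$ with mean $m$ and a finite exponential moment. Then, for some $\varepsilon>0$,
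\begin{equation}\label{stone}
\sum_{n\ge0}G^{*n}(dt)=\frac{dt}m+G_0(dt),\qquad\int e^{\varepsilon t}\,|G_0|(dt)<\infty .
\end{equation}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii) and of \eqref{profile}]
Take $V\in\V$ and $q$ with $\ell(V)<q<\lambda$. Fix $y>0$ and let $F$ be given by Lemma \ref{saw}.

For $z\ge q$, the matrix $\hat J(z)=(\hat J_{a,b}(z))_{a,b\in F}$ is finite, non-negative and irreducible. It is continuous in $z$ and tends to $0$ as $z\to\infty$. Since
\[
\sum_{n\ge0}(\hat J(z)^n)_{y,y}=\sum_{n\ge0}L_{y,y}(z)^n,
\]
its spectral radius is smaller than $1$ exactly when $L_{y,y}(z)<1$. Therefore $\lambda<\infty$, and $\hat J(\lambda)$ has spectral radius $1$.

Let $J^\circ$ be the matrix $J$ with column $y$ replaced by zero. By the Perron--Frobenius theorem, $\hat J^\circ(\lambda)$ has spectral radius smaller than $1$. By continuity, so has $\hat J^\circ(r)$ for some $r\in(q,\lambda)$. We decompose paths at their successive passages in $F$ before $H(y)$. The convergence of $\sum_n\hat J^\circ(r)^n$ and Lemma \ref{saw} then give
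\begin{equation}\label{taboo}
L_{x,y}(r)\le CV(x),\qquad\|T^{\{y\}}_t\|_V\le Ce^{rt}.
\end{equation}
In particular $L_{y,y}$ is finite and continuous on $[r,\infty)$, so $L_{y,y}(\lambda)=1$.

Put $G_x(dt)=e^{-\lambda t}\,\E_x[\cE_{H(y)};H(y)\in dt]$. Then $G=G_y$ is a probability measure with an exponential moment and mean $m=|L_{y,y}'(\lambda)|$. It is spread out by Lemma \ref{spread}, since $\sum_{n\ge1}G^{*n}=e^{-\lambda t}U_{y,y}$. So \eqref{stone} holds, and we may assume that $\varepsilon<\lambda-r$.

Let $\|f\|_V\le1$ and $\varphi(t)=e^{-\lambda t}T_t^{\{y\}}f(y)$. Decomposing at the passages at $y$ gives
\[
e^{-\lambda t}T_tf(x)=e^{-\lambda t}T_t^{\{y\}}f(x)+\Big(G_x*\sum_{n\ge0}G^{*n}*\varphi\Big)(t).
\]
By \eqref{taboo}, $|\varphi(t)|\le Ce^{-(\lambda-r)t}$. Hence \eqref{stone} yields
\[
\Big|\Big(\sum_{n\ge0}G^{*n}*\varphi\Big)(t)-\langle\nu_y,f\rangle\Big|\le Ce^{-\varepsilon t},\qquad\text{where }\langle\nu_y,f\rangle=\frac1m\int_0^\infty\varphi(u)\,du .
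\]
Also by \eqref{taboo}, $\int e^{\varepsilon t}G_x(dt)\le CV(x)$, and the first term of the decomposition is at most $Ce^{-\varepsilon t}V(x)$ in modulus. This proves \eqref{norm} with $\gamma=\varepsilon$ and limit $L_{\cdot,y}(\lambda)\otimes\nu_y$.

The limit does not depend on $y$. With $h=L_{\cdot,x_0}(\lambda)$ and $\nu=\nu_{x_0}$, it follows that $L_{x,y}(\lambda)=h(x)/h(y)$. As $z\downarrow\lambda$, the measure $(z-\lambda)\int_0^\infty e^{-zt}T_t(x,\cdot)\,dt$ tends to $h(x)\nu$ in total variation on compact sets. By \eqref{UL} and \eqref{occ}, its density at $y$ is
\[
\frac{(z-\lambda)L_{x,y}(z)}{\tau(y)(1-L_{y,y}(z))}\ \longrightarrow\ \frac{h(x)}{h(y)\tau(y)|L'_{y,y}(\lambda)|}.
\]
This proves \eqref{profile}.
\end{proof}

\subsection{The condition is necessary}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) and of $\rho=\lambda$]
Choose an open interval $O$, relatively compact in $(0,\infty)$, with $\nu(O)>0$, and fix $x<\inf O$.

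\emph{Step 1: convergence in total variation on $O$.} The Banach space $C_0(O)$ is the union over $n\ge1$ of the closed, convex, symmetric sets of those $f$ that satisfy \eqref{EC} at $x$ with $C=n$ and $\gamma=1/n$. By Baire's theorem, one of these sets contains a ball centred at $0$. So for some $\varepsilon>0$
\begin{equation}\label{TV}
\big|e^{-\rho t}T_t(x,\cdot)-h(x)\nu\big|(O)\le Ce^{-2\varepsilon t},\qquad t\ge0 .
\end{equation}

\emph{Step 2: convergence of the flux through a point.} The time averages of $e^{-\rho t}T_t(x,\cdot)$ are absolutely continuous by \eqref{occ}, and they converge to $h(x)\nu$ in total variation on $O$. Thus $\nu(dy)=n(y)\,dy/\tau(y)$ on $O$ for some function $n$. We compute the total variation of the measure $e^{\varepsilon t}\,dt\,\big(e^{-\rho t}T_t(x,dy)-h(x)\nu(dy)\big)$ in two ways, using \eqref{occ} and \eqref{TV}. This gives
\[
\int_O\frac{dy}{\tau(y)}\int_0^\infty e^{\varepsilon t}\,\big|e^{-\rho t}U_{x,y}(dt)-h(x)n(y)\,dt\big|<\infty .
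\]
Fix $y\in O$ such that the inner integral is finite, $n(y)>0$ and $\nu((y,\infty))>0$. All three properties hold for $\nu$-almost every $y\in O$.

Then $U_{x,y}$ is not singular, so $\mu$ is spread out by Lemma \ref{spread}. Moreover $\hat U_{x,y}(z)$ is finite for $z>\rho$, and it extends meromorphically to a neighbourhood of $\rho$, with a simple pole at $\rho$. By \eqref{UL}, $L_{y,y}(z)<1$ for $z>\rho$.

\emph{Step 3: continuation of $L_{y,y}$.} Take a continuous $f\ge0$ with compact support in $(y,\infty)$ and $\langle\nu,f\rangle>0$. Put $\phi_w(z)=\int_0^\infty e^{-zt}T_tf(w)\,dt$. By \eqref{EC}, both $\phi_x$ and $\phi_y$ extend meromorphically near $\rho$, with a simple pole there.

A path from $x$ must pass at $y$ before it reaches the support of $f$. Hence $\phi_x=L_{x,y}\,\phi_y$ on $(\rho,\infty)$. Together with \eqref{UL}, this gives
\[
1-L_{y,y}(z)=\frac{\phi_x(z)}{\phi_y(z)\,\hat U_{x,y}(z)},\qquad z>\rho .
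\]
The right-hand side is holomorphic near $\rho$ and vanishes at $\rho$.

By the Pringsheim--Landau theorem \cite[Theorem II.5b]{Wid}, the abscissa of convergence of the Laplace transform of a positive measure is a singular point of that transform. So $L_{y,y}(q)<\infty$ for some $q<\rho$, and $L_{y,y}(\rho)=1$. Lemma \ref{L} now gives $\lambda=\rho$ and $\lb\le q<\lambda$.
\end{proof}

\section{Proof of the other main results}\label{S4}

\subsection{Proof of Theorem \ref{T2}}

Let $U^s_{x,w}$ be the singular part of $U_{x,w}$. Taking singular parts in \eqref{occ} with respect to $dt\,dw$ gives
\[
dt\,T_t^s(x,dw)=U^s_{x,w}(dt)\,\frac{dw}{\tau(w)}.
\]
If $q>\ls$, then $\hat U^s_{x,w}(q)$ is therefore finite for almost every $w$. For $w<w'$ we have $U_{x,w'}\ge e_0(w,w')\,\delta_{s(w,w')}*U_{x,w}$, and the same inequality holds for the singular parts. Hence
\begin{equation}\label{Us}
\hat U^s_{x,w}(q)<\infty\qquad\text{for all $x,w$ and all $q>\ls$.}
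\end{equation}
If $\mu$ is absolutely continuous, \eqref{chain} shows that only the path without jumps contributes to $U^s_{x,w}$. This path leaves each compact set in finite time, so $\ls=-\infty$, as claimed in the Introduction.

\begin{proof}[Proof of (i)]
Fix $q$ with $\max(\ell(V),\ls)<q<r$, and take $F$ from Lemma \ref{saw}. Let $I$ be the identity matrix indexed by $F$, and put
\[
R=\sum_{n\ge0}J^{*n}=\delta_0I+(U_{a,b})_{a,b\in F}.
\]
Write $R=R^s+R^{ac}$ for its Lebesgue decomposition. Since $(\delta_0I-J)*R=\delta_0I$, we can define
\[
A:=\delta_0I-(\delta_0I-J)*R^s=(\delta_0I-J)*R^{ac}.
\]
The second expression shows that $A$ is absolutely continuous. The first one and \eqref{Us} show that its densities lie in $L^1(e^{-qt}dt)$. Furthermore $R*(\delta_0I-A)=R^s$, so for large real $z$
\[
\hat R=\hat R^s\operatorname{adj}(I-\hat A)/\Delta,\qquad\Delta:=\det(I-\hat A).
\]

Here $\Delta=1-\hat\alpha$ with $\alpha\in L^1(e^{-qt}dt)$. By the Riemann--Lebesgue lemma, $\Delta$ has finitely many zeros in each half-plane $\Re z\ge q'$ with $q'>q$. Choose $r'\in(q,r)$ such that there is no zero with $r'\le\Re z<r$.

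Let $\xi$ be a zero with $\Re\xi>r'$. Then $\Delta(z)/(z-\xi)$ is the transform of $t\mapsto\int_t^\infty e^{\xi(t-u)}\alpha(u)\,du$, which lies in $L^1(e^{-r't}dt)$. So $\Delta(z)(z-r'+1)/(z-\xi)$ is again $1$ minus the transform of a function in $L^1(e^{-r't}dt)$. Removing in this way all the zeros $\xi_i$ with $\Re\xi_i>r'$, with multiplicity, we get
\[
\frac1{\Delta(z)}=\frac1{1-\hat\alpha_0(z)}\prod_i\frac{z-r'+1}{z-\xi_i},
\]
where $\alpha_0\in L^1(e^{-r't}dt)$ and $1-\hat\alpha_0$ does not vanish on $\Re z\ge r'$.

The Paley--Wiener theorem \cite[Theorem 2.4.1]{GLS} states that, under these conditions, $1/(1-\hat\alpha_0)$ is $1$ plus the transform of a function in $L^1(e^{-r't}dt)$. The product equals $1+\hat g$, where $g$ is a linear combination of functions $t^ke^{\xi_it}$. Consequently $R=(\delta_0+g)*Q$, where $Q$ is a matrix of complex measures with $\int e^{-r't}|Q_{a,b}|(dt)<\infty$.

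Decomposing paths at their passages in $F$, we obtain
\[
T_t=T_t^F+S_t+\int_0^tg(t-u)S_u\,du,\qquad
S_tf(x):=\sum_{a,b\in F}\big(J_{x,a}*Q_{a,b}*T^F_\cdot f(b)\big)(t).
\]
By Lemma \ref{saw}, $\|T_t^F\|_V+\|S_t\|_V\le Ce^{r't}$. Since $\Re\xi_i>r'$,
\[
\int_0^t(t-u)^ke^{\xi_i(t-u)}S_u\,du=e^{\xi_it}\int_0^\infty(t-u)^ke^{-\xi_iu}S_u\,du+O(e^{r't})
\]
in operator norm. The integral on the right is a polynomial in $t$. Its coefficients are multiples of the derivatives at $\xi_i$ of
\[
\hat S(z)=\sum_{a,b\in F}\hat Q_{a,b}(z)\ \hat J_{\cdot,a}(z)\otimes\int_0^\infty e^{-zu}T_u^F(b,\cdot)\,du ,
\]
so they have the required form. This proves (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Part (i) gives $\omega(V)\le\max(\ell(V),\ls)$, whence $\inf_V\omega(V)\le\lambda_e$. Now fix $V\in\V$ and $r>\omega(V)$. We show that $\lb\le r$ and $\ls\le r$.

If the functions $f_i$ have disjoint supports and $\|f_i\|_V\le1$, then $\sum_i|l(f_i)|\le\|l\|$ for each continuous linear form $l$. So $f_i\to0$ weakly, and
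\begin{equation}\label{weak}
\limsup_i\|T_tf_i\|_V\le\|T_t\|_\ess .
\end{equation}

\emph{The bound $\lb\le r$.} Choose $t_0>0$ and $c$ with $\|T_{t_0}\|_\ess<c<e^{rt_0}$. There is a compact interval $K=[a,b]$ with $\|T_{t_0}\1_{K^c}\|_V\le c$. Otherwise, monotone convergence would give increasing compact intervals $K_i$ with $\|T_{t_0}(V\1_{K_{i+1}\setminus K_i})\|_V>c$, contradicting \eqref{weak}.

We claim that $c_0:=\inf\{T_tV(y):y\in K,\ t\le t_0\}$ is positive. There is $\delta>0$ with $\p_b(\delta<H(b)<\infty)>0$. Iterating, $\p_b(\zeta>t_0)>0$, so $T_{t_0}V(b)>0$. Let $C_1$ bound $\|T_t\|_V$ for $t\le t_0+s(a,b)$. For $y\in K$ and $t\le t_0$,
\[
C_1T_tV(y)\ge T_{t+s(y,b)}V(y)\ge e_0(y,b)\,T_tV(b)\ge e_0(y,b)\,T_{t_0}V(b)/C_1,
\]
which proves the claim.

Let $\sigma=\inf\{t\in[0,\zeta):X_t\in K\}$ and $u(x)=\E_x[e^{-r\sigma}\cE_\sigma;\sigma<\infty]>0$. For $x\notin K$ and $n\ge0$, the strong Markov property gives
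\[
c_0\,\E_x[\cE_\sigma;\,nt_0<\sigma\le(n+1)t_0]\le(T_{t_0}\1_{K^c})^nT_{t_0}V(x)\le C_1c^nV(x).
\]
As $c<e^{rt_0}$, summing over $n$ yields $u\le CV$. By decomposition at the first jump, $u$ is locally absolutely continuous off $K$, solves $\A u=ru$ there, and is bounded away from $0$ on compact sets. Lowering $u$ on a compact neighbourhood of $K$ produces $\tilde V\in\V$ with $\ell(\tilde V)\le r$.

\emph{The bound $\ls\le r$.} Fix $x$, put $\delta=s(x/2,x)$, and let $t\ge\delta$. For $u\in[t-\delta,t]$, some point of $[x/2,x]$ is carried to $x$ by the flow in time $t-u$. Hence there is $c_1>0$, depending only on $x$ and $V$, such that
\[
\|T_tf\|_V\ge c_1T_uf(x)\qquad\text{for all }f\ge0\text{ and }u\in[t-\delta,t].
\]
We claim that
\begin{equation}\label{singb}
c_1T^s_uV(x)\le\|T_t\|_\ess\qquad\text{for almost every }u\in[t-\delta,t].
\end{equation}
Suppose instead that $c_1T^s_uV(x)>c>\|T_t\|_\ess$ on a set of times of positive measure. Let $N_u$ be a Lebesgue-null Borel set carrying $T_u^s(x,\cdot)$. By \eqref{occ}, each null set $N$ satisfies $T_u(x,N)=0$ for almost every $u$. So we can pick $u_1,u_2,\dots$ inductively in that set of times with $T_{u_i}(x,N_{u_j})=0$ for $j<i$. Let $f_i$ be $V$ times the indicator of $N_{u_i}\setminus\bigcup_{j<i}N_{u_j}$. These functions have disjoint supports, and $\|T_tf_i\|_V\ge c_1T^s_{u_i}V(x)>c$. This contradicts \eqref{weak}.

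Applying \eqref{singb} with $t=n\delta$, $n\ge1$, and using $r>\omega(V)$, we get $\int_0^\infty e^{-ru}T_u^sV(x)\,du<\infty$. Thus $\ls\le r$.
\end{proof}

\begin{proof}[Proof of (iii)]
Denote the stated value by $\gamma_*$. Suppose that \eqref{norm} holds with $V$ and $\gamma$. Then $\omega(V)\le\lambda-\gamma$, so $\gamma\le\lambda-\lambda_e$ by (ii).

Next let $z_j\in Z$. In an expansion where $z_j$ occurs, choose $x$ and a continuous compactly supported $f$ with $P_j(\cdot)f(x)\not\equiv0$. If $\Re z_j>\lambda-\gamma$, then the exponential polynomial
\[
\sum_ie^{z_it}P_i(t)f(x)-e^{\lambda t}h(x)\langle\nu,f\rangle
\]
is $o(e^{t\Re z_j})$. This is impossible, since it contains the exponent $z_j$. Hence $\gamma\le\gamma_*$.

Conversely, let $0<\gamma<\gamma_*$ and $r=\lambda-\gamma$, and choose $V$ with $\ell(V)<r$. The expansion in (i) then contains no exponent other than $\lambda$. By Theorem \ref{T1}, it equals $e^{\lambda t}h\otimes\nu$. So \eqref{norm} holds with this $\gamma$.
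\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We need a lemma on delay inequalities. The device of splitting an interval in two is that of Koplatadze and Chanturiya \cite{KC}.

\begin{lem}\label{osc}
Let $\beta>0$, and let $\Lambda$ be non-decreasing and locally absolutely continuous, with
\[
\liminf_{x\to\infty}\big(\Lambda(x)-\Lambda(zx)\big)\ge\beta\log(1/z)\qquad\text{for all }z\in(0,1).
\]
Let $\tilde p$ be a finite measure on $(0,1)$ and $0\le a<\tilde p((0,1))$. Suppose that $w>0$ is bounded, non-increasing and locally absolutely continuous on $(0,\infty)$, and that for almost all large $x$
\[
-w'(x)\ge\Lambda'(x)\Phi(x),\qquad\Phi(x):=\int w(zx)\,\tilde p(dz)-a\,w(x).
\]
Then $\limsup_{x\to\infty}(\Lambda(x)-\Lambda(zx))<\infty$ for each $z\in(0,1)$, and there is $u>0$ with
\[
\beta\Big(\int z^{-u}\,\tilde p(dz)-a\Big)\le u .
\]
\end{lem}

\begin{proof}
Choose $z_0<1$ with $\tilde p((0,z_0])>0$, and put $c=\min\{\tilde p((0,z_0]),\ \tilde p((0,1))-a\}>0$. Since $w$ is non-increasing, $\Phi(x)\ge c\,w(z_0x)$. Integrating, we get for large $x'<x''$
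\begin{equation}\label{half}
w(x')\ge c\,\big(\Lambda(x'')-\Lambda(x')\big)\,w(z_0x'').
\end{equation}
Taking $x'=z_0x''$ bounds the increments of $\Lambda$ for $z=z_0$, and hence for every $z$.

Let $\delta=\frac\beta3\log(1/z_0)$. For large $x$, there is $x^*\in(z_0x,x)$ such that $\Lambda$ increases by at least $\delta$ on both $[z_0x,x^*]$ and $[x^*,x]$. Applying \eqref{half} to these two intervals gives
\[
w(x^*)\ge c\delta\,w(z_0x)\ge(c\delta)^2\,w(z_0x^*).
\]
Therefore $\liminf_{x\to\infty}w(z_0x)/w(x)<\infty$.

Put $\varrho=\liminf_{x\to\infty}\Phi(x)/w(x)$, so that $\varrho\ge\tilde p((0,1))-a>0$. For fixed $z$ and large $x$ we have $w(zx)/w(x)\ge\exp\int_{zx}^x(\Phi/w)\,d\Lambda$. Hence
\[
\liminf_{x\to\infty}\frac{w(zx)}{w(x)}\ge z^{-\beta\varrho}.
\]
The case $z=z_0$ shows that $\varrho<\infty$. Fatou's lemma then gives $\varrho+a\ge\int z^{-\beta\varrho}\,\tilde p(dz)$. Take $u=\beta\varrho$.
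\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
First suppose that $B>0$ on a half-line. For each $z$, the $C^1$ function $x\mapsto s(zx,x)$ tends to $\infty$, because $\tau(x)=o(x)$. So its derivative is non-zero on a non-empty open subset of that half-line. Integrating over $z$, we see that $\mu$ has a non-zero absolutely continuous part. This justifies the remark in the statement.

Put $\Lambda(x)=\int_0^xB/\tau$. The function $W$ is the function $W_0$ of Lemma \ref{entrance}(ii), so $\lambda>0$ if and only if $W$ has a zero.

\emph{Step 1: $\lb\le0$.} Choose $\theta>0$ with $M_\theta<1$, and $\delta>0$ with $e^{2M_0\Lambda(\delta)}\le2$. Take $V\in\V$ with $V(x)\le(1+x)^\theta$ everywhere, with equality for large $x$, and with $V=e^{-2M_0\Lambda}$ on $(0,\delta]$. On $(0,\delta)$ we have $\A V/V\le-2M_0B+2M_0B-B\le0$. For large $x$,
\[
\frac{\A V(x)}{V(x)}\le\frac{\theta\tau(x)}{1+x}+B(x)\Big(\int\Big(\frac{1+zx}{1+x}\Big)^\theta p(dz)-1\Big).
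\]
The first term tends to $0$ and the bracket tends to $M_\theta-1<0$. Thus $\ell(V)\le0$. By Theorem \ref{T1}, $\lambda>0$ implies exponential convergence.

\emph{Step 2: if $\lambda\le0$, then $\beta\le\beta_*$.} In this case $W>0$. We have $W'=-\Lambda'\Phi$, where $\Phi(x)=\int W(zx)\,p(dz)-W(x)$ is continuous and $\Phi(0)=M_0-1>0$. If $\Phi$ had a first zero $x_1$, then $W$ would be non-increasing on $[0,x_1]$. This would give $\Phi(x_1)\ge(M_0-1)W(x_1)>0$, a contradiction. So $W$ is non-increasing.

Lemma \ref{osc} with $\tilde p=p$ and $a=1$ gives $\beta(M_{-u}-1)\le u$ for some $u>0$, that is, $\beta\le\beta_*$. It also shows that $\Lambda(x)-\Lambda(zx)$ stays bounded as $x\to\infty$, for each $z$.

\emph{Step 3: if $\lambda\le0$, then $\lb\ge0$.} Suppose that $V\in\V$ and $\A V\le-\varepsilon V$ for large $x$, with $\varepsilon>0$. For large $x$, the function $w(x)=V(x)e^{\varepsilon s(1,x)-\Lambda(x)}$ satisfies
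\[
-w'(x)\ge\Lambda'(x)\int w(zx)\,e^{\varepsilon s(zx,x)-(\Lambda(x)-\Lambda(zx))}\,p(dz).
\]
In particular $w$ is eventually non-increasing. Choose $[z_1,z_0]\subset(0,1)$ of positive $p$-measure. By Step 2 and since $s(z_0x,x)\to\infty$, the exponential factor tends to $\infty$ uniformly in $z\in[z_1,z_0]$.

After making $w$ constant on an initial interval, we can therefore apply Lemma \ref{osc} with $a=0$ and $\tilde p=m\1_{[z_1,z_0]}\,p$, for any $m>0$. It gives $u>0$ with $\beta m\,p([z_1,z_0])\,z_0^{-u}\le u$. For large $m$ no such $u$ exists.

So $\lambda\le0$ forces $\lb=\lambda=0$, and exponential convergence fails by Theorem \ref{T1}. This proves (i), and (ii) follows from Step 2.

\emph{Step 4: proof of (iii).} These coefficients satisfy all the hypotheses, so we only need to consider $0<\beta\le\beta_*$. The function $u\mapsto u/(M_{-u}-1)$ is upper semicontinuous and tends to $0$ at $0$ and at $\infty$. Hence it attains the value $\beta_*$ at some $u>0$. Let $V(x)=(1+x)^{-u}$. Then $V(zx)\le z^{-u}V(x)$, so
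\[
\frac{\A V(x)}{V(x)}\le\frac{-u+\beta(M_{-u}-1)}{1+x}\le0 .
\]
Thus $\lambda\le0$, and we conclude by (i).
\end{proof}

\section{More examples}\label{S5}

When the coefficients are asymptotically homogeneous, $\lb$ can be computed. The exactly piecewise-linear case, with homogeneous fragmentation, was studied in \cite{Cav2}.

\begin{prop}\label{P}
Assume \eqref{ss}, and that $\tau(x)/x\to c\in[0,\infty)$ and $B(x)\to b\in(0,\infty)$ as $x\to\infty$. Put
\[
q_*=\inf_{\theta\in\mathbb R}\{c\theta+b(M_\theta-1)\}.
\]
Then $\lb\ge q_*$. If moreover $s(0,1)<\infty$ and $B$ is bounded near $0$, then $\lb=q_*$. In that case, exponential convergence holds if and only if $\mu$ is spread out and $W_{q_*}$ has a zero.
\end{prop}

Condition \eqref{cav} amounts to taking $\theta=0$ in the infimum.

\begin{proof}
Let $V\in\V$ satisfy $\A V\le qV$ for large $x$. We show that $q\ge q_*$. Let $p_\varepsilon$ be the restriction of $p$ to $[\varepsilon,1)$, where $\varepsilon>0$ is small. As before, we make our functions constant on an initial interval before applying Lemma \ref{osc}.

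If $c=0$, then $q_*=-b$. Were $q<-b$, we would have $-V'\ge(B/\tau)\int V(zx)\,p_\varepsilon(dz)$ for large $x$. By Lemma \ref{osc}, $\int_{x/2}^xB/\tau$ would stay bounded. But it tends to $\infty$.

If $c>0$, put $m=(q+b)/c+\varepsilon$ and $w(x)=x^{-m}V(x)$. For large $x$,
\[
-xw'(x)\ge(b/c-\varepsilon)\int z^mw(zx)\,p_\varepsilon(dz).
\]
Apply Lemma \ref{osc} with $\Lambda=\log$, $\beta=1$, $a=0$ and $\tilde p(dz)=(b/c-\varepsilon)z^mp_\varepsilon(dz)$. Writing $\theta_\varepsilon=m-u$, we get
\[
\theta_\varepsilon+(b/c-\varepsilon)\int z^{\theta_\varepsilon}\,p_\varepsilon(dz)\le m .
\]
This inequality keeps $\theta_\varepsilon$ bounded above and below as $\varepsilon\to0$. At a limit point $\theta$, Fatou's lemma gives $c\theta+bM_\theta\le q+b$. Hence $q\ge q_*$.

For the upper bound, take $V(x)=(1+x)^\theta$ with $M_\theta<\infty$. Since $V(zx)/V(x)\le\max(1,z^\theta)$, dominated convergence shows that $\A V/V\to c\theta+b(M_\theta-1)$ as $x\to\infty$. Lemma \ref{entrance}(i) then gives $\lb\le q_*$. The last claim follows from Theorem \ref{T1} and Lemma \ref{entrance}(ii).
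\end{proof}

Finally, we return to uniform splitting, for which $M_\theta=2/(1+\theta)$ when $\theta>-1$, and
\[
\theta+\beta(M_\theta-1)=\frac{\theta^2+(1-\beta)\theta+\beta}{1+\theta}.
\]
The numerator has no real root exactly when $3-2\sqrt2<\beta<3+2\sqrt2$. Fix such a $\beta$. The expression above then has a positive minimum $q_*$, attained at some $\theta>-1$.

Let $\tau(x)=x\chi(x)$ and $B(x)=\beta\chi(x)\min(1,x)$. Here $\chi$ is continuous with values in $(0,1]$, equal to $1$ for large $x$ and to a small constant on $(0,1]$. For $V(x)=x^\theta$,
\[
\frac{\A V(x)}{V(x)}=\chi(x)\big(\theta+\beta\min(1,x)(M_\theta-1)\big)\le q_*\qquad\text{for all }x>0.
\]
By Lemma \ref{L} and Proposition \ref{P}, $\lambda\le q_*\le\lb$. So exponential convergence fails, although $\int_0^1B/\tau<\infty$ and $xB(x)/\tau(x)\to\beta$.

Both roots of $\beta^2-6\beta+1$ are therefore sharp thresholds. The constant $3+2\sqrt2$ of \cite{VW} cannot be lowered if linear growth is allowed, while for sublinear growth the threshold is $3-2\sqrt2$.

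\end{document}
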